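# A geometrically convergent divergence-free WKB method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic equation of the WKB method and the cubic equation of the divergence-free WKB method are extended to a sequence of algebraic equations for the logarithmic derivative of the wave function. The $N$th equation has degree at most $N+1$ and contains only the potential and its derivatives at one point. For an analytic potential with a simple turning point, we prove that its roots solve the linear Schrödinger equation with error $O(5^{-N})$, uniformly through the turning point, for all $2\le N\le c_0/\hbar$. The $\hbar$-independent error of the cubic method is thereby replaced by an exponentially small one, without a comparison function.

PACS numbers: 03.65.Ge, 03.65.Sq

The WKB method builds a wave function from a root of a local algebraic equation, but the result is infinite at a turning point [1]. Uniform approximations cure this by introducing Airy functions [2–6]. Borel summation [7] and Riccati defect correction [8] are exact or exponentially accurate, but they start from expansions that are singular at the turning point, and slowly varying phase functions can be continued through it by solving a differential equation numerically [9]. Hyouguchi, Adachi, and Ueda [10] found a cure that remains local and algebraic: they replaced the quadratic equation of the WKB method by a cubic one. By their estimate, however, the resulting wave function has an error of about $2.8\%$ that persists as $\hbar\to0$. Perturbative corrections reduce it [10,11], but for a linear potential the error at each order is still independent of $\hbar$, and we know of no proof that it tends to zero with the order.

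This Letter gives a sequence of algebraic equations for which the error decreases geometrically with the degree, down to $O(e^{-\gamma/\hbar})$. We treat the linear Schrödinger equation only, and not the nonlinear equation also considered in Ref. [10].

In units with $2m=1$, the equation to be solved is
$$\hbar^2\psi''=Q\psi,\qquad Q=V-E. \tag{1}$$
The function $y=\hbar\psi'/\psi$ obeys $\hbar y'+y^2=Q$. The WKB method drops $y'$. The method of Ref. [10] differentiates once and drops $y''$, which gives
$$y^3-Qy+\tfrac12\hbar Q'=0. \tag{2}$$
We read the WKB condition differently: it says that $\psi$ is locally a single exponential. Our strategy is to let $\psi$ be locally a sum of $N$ exponentials.

By Eq. (1), $(\hbar\,d/dx)^k\psi=(a_k+b_ky)\psi$, where
$$a_0=1,\quad b_0=0,\qquad a_{k+1}=\hbar a_k'+Qb_k,\quad b_{k+1}=a_k+\hbar b_k'. \tag{3}$$
As in Prony's method, the Hankel matrix of derivatives of a sum of $N$ exponentials has rank at most $N$. We therefore impose
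$$\Delta_N(x,y)\equiv\det\,[\,a_{i+j}+b_{i+j}\,y\,]_{i,j=0}^{N}=0. \tag{4}$$
This equation has no adjustable parameter. Its first two members are
$$\Delta_1=Q-y^2,\qquad \Delta_2=(Q-y^2)(2\hbar Q'y+\hbar^2Q'')-\hbar^2Q'^2. \tag{5}$$
Thus $N=1$ is the WKB equation, and $N=2$ reduces to Eq. (2) when $Q''=0$.

Several related ideas are known. The Riccati–Padé method finds eigenvalues from Hankel determinants of the Taylor coefficients of $y$ [12]. For a linear potential, Eq. (4) leads to a truncation of the alternative discrete Painlevé I equation. Clarkson, Loureiro, and Van Assche [13] constructed the positive solution of the untruncated equation by a contraction and related it to $\mathrm{Ai}'/\mathrm{Ai}$. Our proof also draws on the relation of Fekete points to degenerate orthogonal polynomials [14] and to tridiagonal matrices [15], and it is akin to Gaussian quadrature for coalescing saddles [16]. The new result is the uniform error bound for Eq. (4) with a general potential.

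To state it, let $Q$ be real analytic near a compact interval $I$. Assume that its only zero in $I$ is an interior point $x_c$, with $Q'(x_c)>0$, and that $Q'\ne0$ at the ends of $I$. Let $\Gamma$ be the path obtained from $I$ by passing above each zero of $Q'$ on a small fixed semicircle. If $V'>0$ on $I$, then $\Gamma=I$. Put $\omega=1$ on the forbidden part of $\Gamma$ and $\omega=e^{2\pi i/3}$ on the allowed part, with $x_c$ belonging to both.

The exact solutions that we approximate are the standard ones. Langer's variable, defined by $\zeta\zeta'^2=Q$, $\zeta(x_c)=0$, and $\zeta'>0$ on $I$, maps a neighborhood of $I$ onto a rectangle. By Olver's theorem [3, Chap. 11, Theorem 9.1], Eq. (1) has solutions
$$\psi_\omega=\zeta'^{-1/2}\,\mathrm{Ai}(\bar\omega\hbar^{-2/3}\zeta)\,[1+O(\hbar)], \tag{6}$$
uniformly in the right half of the rectangle for $\omega=1$, and in its second quadrant for $\omega=e^{2\pi i/3}$. The theorem requires paths on which $\mathrm{Re}\,(\bar\omega\zeta)^{3/2}$ is monotone. Straight segments from the middle of the right edge and from the upper left corner, respectively, have this property. As usual, if $Q>0$ for all $x>x_c$, the solution decaying at $+\infty$ is a multiple of $\psi_1$ on $I$, up to an exponentially small relative error. Equation (6) is used only in the proof.

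Our main result is as follows. *There are constants $c_0>0$ and $C_1,C_2,\dots$, depending only on $Q$ and $\Gamma$, with the following property. For small $\hbar$ and every $N$ with $2\le N\le c_0/\hbar$, Eq. (4) has a simple root $y_N^\omega(x)$, continuous on each part of $\Gamma$, such that*
$$\left|y_N^\omega-\hbar\frac{\psi_\omega'}{\psi_\omega}\right|\le C_k\,5^{-N}\,w\left(\frac{\hbar}{w^3}\right)^{k}\quad(1\le k\le N),\qquad w=|Q|^{1/2}+\hbar^{1/3}. \tag{7}$$

Since $\hbar/w^3\le1$, the bound is uniform through $x_c$. With $k=N$, it also shows that the root reproduces the WKB series up to $O(\hbar^N)$ away from $x_c$. The root can be selected without knowing $\psi_\omega$. For a linear potential it is $-\bar\omega u_0$, with $u_0$ given by the convergent iteration of Eq. (10) below. In general it is followed continuously from that value as the tangent of $Q$ at $x$ is deformed linearly into $Q$.

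To prove Eq. (7), we construct a function of Hankel rank $N$ that solves Eq. (1) to high order at $x$, and compare it with $\psi_\omega$. Below, $C$ and $\gamma$ denote positive constants independent of $x$, $N$, and $\hbar$, and $\asymp$ denotes equality up to such constants. We put $\delta=(N\hbar)^{1/3}$, which is as small as we please if $c_0$ is small.

Fix $x\in\Gamma$ and define
$$q(t)=\omega^2Q(x+\omega t)=q_0+q_1t+\cdots,\qquad \chi(t)=\psi_\omega(x+\omega t)/\psi_\omega(x).$$
Then $\hbar^2\chi''=q\chi$, and $q_1=Q'(x)$ is bounded away from zero. We call $x$ *near* if it lies in a fixed closed real interval around $x_c$ on which $Q'>0$, and *far* otherwise. For near $x$, we have $q_1>0$ and $q_0=|q_0|$ or $|q_0|e^{i\pi/3}$. For far $x$, we have $\mathrm{Re}\,q_0\ge|q_0|/3\ge\gamma$, because the semicircles are small. We can thus fix a small $r>0$ such that
$$|q'(t)-q_1|\le\frac{|q_1|}{100}\ \ (|t|\le2r),\qquad \mathrm{Re}\,q(t)\ge\frac{|q_0|}4+0.99|q_1|t\ \ (0\le t\le r). \tag{8}$$
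For $0\le t\le r$, the point $x+\omega t$ stays in the region of Eq. (6) and $|\zeta|$ increases. In that region $|\mathrm{Ai}(\xi)|\asymp(1+|\xi|)^{-1/4}|e^{-2\xi^{3/2}/3}|$, so
$$|\chi(t)|\le C\exp\Big(-\frac1\hbar\,\mathrm{Re}\int_0^t\sqrt q\,\Big). \tag{9}$$
Together with $\hbar^2\chi''=q\chi$, this shows that $\chi(r)$ and $\chi'(r)$ are $O(e^{-\gamma/\hbar})$.

We first study a system that will turn out to describe the tangent potential $q_0+q_1t$:
$$u_n^2=q_0+\beta_n+\beta_{n+1}\ \ (0\le n<N),\qquad \beta_n(u_n+u_{n-1})=n\hbar q_1\ \ (0<n<N), \tag{10}$$
with $\beta_0=\beta_N=0$. We eliminate $\beta_n$ and iterate $u_n\mapsto(q_0+s_n)^{1/2}$, where $s_n=\beta_n+\beta_{n+1}$.

Let $x$ be near. If all $\arg u_n$ lie in $[-\pi/12,\pi/6]$, then all $\arg\beta_n$ lie in $[-\pi/6,\pi/12]$, and the iteration preserves the former sector. The angle between $q_0$ and $s_n$ is at most $\pi/2$, so $|q_0+s_n|\ge\max(|q_0|,|s_n|)$. Two numbers in a sector of opening $\pi/4$ satisfy $|z+z'|\ge(|z|+|z'|)\cos\frac\pi8$. Hence, in the variables $\ln u_n$, the Jacobian $M$ of the iteration has absolute row sums at most
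$$\frac{1}{2\cos^2(\pi/8)}=2-\sqrt2 .$$
The iteration therefore converges to a unique solution in the sector. For far $x$, we have $\beta_n=O(N\hbar)$, and the iteration is a contraction near $u_n=\sqrt{q_0}$ with $M=O(N\hbar)$. The two solutions agree wherever both descriptions apply.

Put $m_n=(|\beta_n|+|\beta_{n+1}|)^{1/2}$. For near $x$,
$$\mathrm{Re}\,u_n\ge0.94\,m_n,\qquad \mathrm{Re}\,\beta_n\ge0.86\,|\beta_n|,\qquad m_n\le1.15\,[(n+1)\hbar q_1]^{1/3}. \tag{11}$$
The first inequality follows from
$$2(\mathrm{Re}\,u_n)^2\ge|s_n|+\mathrm{Re}\,s_n\ge(\cos\tfrac\pi8+\cos\tfrac\pi6)m_n^2.$$
The second follows from the sector condition. The third follows because $m_n,m_{n-1}\ge|\beta_n|^{1/2}$, so that Eq. (10) gives $1.88|\beta_n|^{3/2}\le n\hbar q_1$. All three hold with a margin, and so survive small relative changes of $u_n$ and $\beta_n$.

The natural scales of the system are
$$w_n=|q_0|^{1/2}+[(n+1)\hbar]^{1/3},\qquad \sigma_n=[(n+1)\hbar/w_n]^{1/2}\le\min(w_n,\delta).$$
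Equations (10) and (11) give $|u_n|\le Cw_n$, and hence $|\beta_n|\ge\gamma\sigma_n^2$ for $0<n<N$. Then $|u_n|^2\ge\max(|q_0|,|s_n|)\ge\gamma w_n^2$. Using also $u_n-\sqrt{q_0}=s_n/(u_n+\sqrt{q_0})$, we obtain
$$\mathrm{Re}\,u_n\asymp|u_n|\asymp w_n,\qquad|\beta_n|\asymp\sigma_n^2\ \ (0<n<N),\qquad|u_n-\sqrt{q_0}|\le C\sigma_n. \tag{12}$$
For far $x$ these relations are immediate.

This solution is stable uniformly in $N$. Measure variations $du_n$ and $d\beta_n$ in units of $\sigma_n$ and $\sigma_n^2$, and residuals of the two equations (10) in units of $w_n\sigma_n$ and $w_n\sigma_n^2$, always in the maximum norm. For residuals of size one, elimination of $d\beta_n$ from the linearized system gives
$$[(1-M)(du/u)]_n=O(\sigma_n/w_n).$$
The matrix $M$ is tridiagonal, and neighboring weights $\sigma_n/w_n$ differ by a factor of at most $\sqrt2$. The weighted norm of $M$ is thus at most $\sqrt2(2-\sqrt2)<1$. It follows that $du_n=O(\sigma_n)$ and $d\beta_n=O(\sigma_n^2)$. In these norms, therefore, the linearization of Eq. (10) has a uniformly bounded inverse. Its quadratic terms are also uniformly bounded.

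We next put Eq. (10) in a form that extends to other potentials. Let $J$ be the symmetric tridiagonal matrix, with indices $0,\dots,N-1$, given by
$$J_{nn}=-u_n,\qquad J_{n,n-1}=j_n\equiv i\sqrt{\beta_n}.$$
Write $P(p)=\det(p-J)$ and $\langle f\rangle=f(J)_{00}$. For a function $T$ holomorphic near the spectrum of $J$, consider the equations
$$T(J)_{nn}=0\ \ (0\le n<N),\qquad j_nT(J)_{n,n-1}=n\hbar\ \ (0<n<N). \tag{13}$$
For $T=T_0\equiv(p^2-q_0)/q_1$ they are Eq. (10). They imply, for every $f$ holomorphic near the spectrum,
$$\langle\hbar f'-Tf\rangle=\frac K{2\pi i}\oint\frac f{P^2}\,dp,\qquad K=N\hbar\prod_{n=1}^{N-1}(-\beta_n), \tag{14}$$
where the contour surrounds the spectrum.

Indeed, both sides of Eq. (14) vanish on multiples of $P^2$, so it suffices to test a basis of the polynomials of degree less than $2N$. Let $P_n$ be the characteristic polynomial of the leading $n\times n$ block of $J$, and let $e_n$ be the unit vectors. Then $P_n(J)e_0=j_1\cdots j_ne_n$ for $n<N$. The $P_n$ are therefore orthogonal, with $h_n\equiv\langle P_n^2\rangle=(j_1\cdots j_n)^2$. For $f=P_n^2$ and $f=P_nP_{n-1}$ with $n<N$, the left side of Eq. (14) equals
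$$-h_nT(J)_{nn}\qquad\text{and}\qquad h_{n-1}[n\hbar-j_nT(J)_{n,n-1}],$$
respectively. Both vanish, as does the right side. For $f=PP_{N-1}$, both sides equal $K$.

We now choose $T$ to fit the actual potential. Put $p_0=-\sqrt{q_0}$ and $z=p-p_0$. Fix $R>0$ so small that $q(X)=p^2$ has a holomorphic solution $X(p)$ on $|z|\le2R$, with $X(p_0)=0$ and $|X|\le r/4$. For far $x$, we also require this disk to lie in $\mathrm{Re}\,p<0$. Then
$$X=T_0+(p^2-q_0)^2g_1(p),\qquad q(t)-p^2=(t-X)\,G(t,p). \tag{15}$$
Here $g_1$ is bounded and holomorphic, $|G-q_1|\le|q_1|/100$, and $G(0,p_0)=q_1$.

We work in the Banach algebra of power series in $t$ and $z$ with norm $\|f\|=\sum|f_{kl}|r^kR^l$. Let $(u,\beta)$ range over a small fixed ball around the solution of Eq. (10), in the norm introduced above. By Eq. (12), $\|J-p_0\|\le C\delta\le R/5$, so the zeros of $P$ lie in $|z|\le R/5$.

Differentiation is unbounded on this algebra, but we need it only at the zeros of $P$. Let $\hat f$ be obtained from $f$ by replacing each $z^l$ with $l\ge4N$ by its remainder on division by $P^2$. By Newton's interpolation formula, that remainder has norm at most
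$$R^l\sum_{k<2N}\binom lk5^{k-l}\Big(\frac65\Big)^k\le R^l\Big(\frac{24}{25}\Big)^{l/2}.$$
Thus $\|\hat f\|\le\|f\|$, and $f-\hat f$ is divisible by $P^2$. Define
$$Df=\hbar\,\partial_p\hat f,\qquad Sf=-Df+2\hbar\,[\hat fP'/P]_+,$$
where $[\ ]_+$ is the polynomial part. Since $\hat f$ has degree less than $4N$ in $z$, both operators have norm at most $7N\hbar/R$. Moreover, $Df-\hbar\,\partial_pf$ is divisible by $P$.

The purpose of $S$ is to represent multiplication by $t$. Set
$$\Lambda[f]=\frac1{2\pi i}\oint \frac{f\,e^{pt/\hbar}}{P^{2}}\,dp .$$
For $f$ independent of $t$, integration by parts gives
$$t\,\Lambda[f]=\Lambda[Sf]+O(t^{2N}). \tag{16}$$
The discarded part of $\hat fP'/P$ is rational and $O(1/p)$, and so contributes only $O(t^{2N})$.

We seek $T(p)$, $\Theta(p)$, and $F=\sum_kF_k(p)t^k$ such that
$$(q-p^2)\Theta=(t-T)F+DF,\qquad\sum_{k\ge0}S^kF_k=q_1(1+\varepsilon z). \tag{17}$$
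The small parameter $\varepsilon$ is used only to prove that the root is simple, and is otherwise zero.

If $D$, $S$, and $\varepsilon$ are replaced by zero, Eq. (17) is solved by $T=X$, $\Theta=q_1/G(0,p)$, and $F=G\Theta$. The linearization there, with right-hand sides $f(t,p)$ and $f_0(p)$, is
$$(t-X)(G\,d\Theta-dF)+F\,dT=f,\qquad dF_0=f_0.$$
Setting $t=X$ determines $dT$. Division by $t-X$ then gives $G\,d\Theta-dF$, and setting $t=0$ gives $d\Theta$. Each step is bounded, because $\|X\|\le r/4$ implies $\|(t^k-X^k)/(t-X)\|\le2r^{k-1}$. By the contraction principle, Eq. (17) has a locally unique solution within $O(N\hbar+|\varepsilon|)$ of the unperturbed one. This solution is holomorphic in $(u,\beta,\varepsilon)$.

Setting $t=X$ in Eq. (17) gives $T-X=(DF/F)|_{t=X}$. By Cauchy's estimate, this is $O(\hbar)$ on $|z|\le R/2$. On that disk, therefore,
$$T-T_0=(p^2-q_0)^2g_1+\hbar g_2, \tag{18}$$
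with $g_2$ bounded and holomorphic. The matrices $g_1(J)$ and $g_2(J)$ are bounded by Cauchy's formula. Equation (12) and $J^2-q_0=(J+p_0)(J-p_0)$ give $\|(J^2-q_0)e_n\|\le Cw_n\sigma_n$. Since $\hbar^{2/3}\le w_n\sigma_n\le C\delta$, we find
$$|(T-T_0)(J)_{mn}|\le C(w_n^2\sigma_n^2+\hbar)\le C\delta\,w_n\sigma_n\qquad(|m-n|\le1).$$
With this $T$, which itself depends on $J$, Eq. (13) is thus a holomorphic perturbation of Eq. (10) of size $O(\delta)$. By Cauchy's estimate, the derivative of the perturbation is also $O(\delta)$ on a smaller ball. The stability proved above now gives a locally unique solution $J$ of Eq. (13), at distance $O(\delta)$ from that of Eq. (10). It still satisfies Eq. (12), and Eq. (11) for near $x$. Also $\Theta(J)=1+O(\delta+|\varepsilon|)$.

This matrix produces the required root. Put
$$\phi(t)=\langle\Theta\,e^{pt/\hbar}\rangle,\qquad y_N^\omega=\bar\omega\,\hbar\phi'(0)/\phi(0).$$
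Apply Eq. (14) to $f=Fe^{pt/\hbar}$, and recall that $\langle\ \rangle$ annihilates multiples of $P$. Equations (17) and (16) then give
$$q\phi-\hbar^2\phi''=K\Lambda[F]=Kq_1\,\varepsilon\,\frac{(t/\hbar)^{2N-2}}{(2N-2)!}+O(t^{2N-1}). \tag{19}$$
For $\varepsilon=0$, the derivatives of $\phi$ at zero therefore obey the differential equation up to order $2N$. That is,
$$\bar\omega^k\langle\Theta p^k\rangle/\langle\Theta\rangle=a_k+b_ky_N^\omega\qquad(k\le2N).$$
The Hankel matrix of the left side has rank at most $N$, so $\Delta_N(x,y_N^\omega)=0$.

For $\varepsilon\ne0$, only the relation with $k=2N$ fails, by a nonzero multiple of $\varepsilon$. The cofactor of that entry is a nonzero multiple of $\det[B^{\mathsf T}\Theta(J)B]$, where $B=(e_0,Je_0,\dots,J^{N-1}e_0)$ is triangular and invertible. Hence $\Delta_N(x,y_N^\omega(\varepsilon))$ has a nonzero derivative at $\varepsilon=0$, and the root is simple.

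The construction is continuous in $q$, and it applies to every convex combination of $q$ and its tangent. For the tangent it gives $T=T_0$, $\Theta=1$, and $y_N^\omega=-\bar\omega u_0$. This proves the continuity of the root and the selection rule. By uniqueness, $y_N^1$ is real for real $x$.

It remains to estimate the error. With $y=\hbar\psi_\omega'/\psi_\omega$, Green's identity and Eq. (19) give
$$\omega\,\phi(0)\,(y_N^\omega-y)=\frac K\hbar\int_0^r\chi\,\Lambda[F]\,dt+\hbar\,(\chi\phi'-\chi'\phi)\big|_{t=r}. \tag{20}$$
Since $\mathrm{Re}\,p_0\le0$, both $\phi(r)$ and $\hbar\phi'(r)$ are $O(e^{C\delta/\hbar})$. The last term is therefore $O(e^{-\gamma/\hbar})$.

Put $p_*=(N\hbar|q_1|)^{1/3}$, and take as contour in $\Lambda$ the boundary of $\{|z|\le R/2,\ \mathrm{Re}\,p\le p_*\}$. For far $x$ this is a circle. For near $x$ it also encloses all zeros of $P$, as Eq. (22) below shows. From Eq. (8) and $(\mathrm{Re}\sqrt q)^2\ge\mathrm{Re}\,q$, we have
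$$\mathrm{Re}\sqrt q\ge0.98\sqrt{|q_1|t}+\gamma(|q_0|^{1/2}+t^{1/2}).$$
The maximum of $p_*t-0.98\cdot\frac23|q_1|^{1/2}t^{3/2}$ is $N\hbar/(3\cdot0.98^2)<0.35N\hbar$. Equation (9) thus gives
$$\int_0^r|\chi|\,e^{p_*t/\hbar}dt\le Ce^{0.35N}\hbar/w=Ce^{0.35N}\sigma_0^2.$$
Moreover, $m_0^2=|\beta_1|$, $m_{N-1}^2=|\beta_{N-1}|$, and $m_n^2\ge2|\beta_n\beta_{n+1}|^{1/2}$. These relations imply
$$\sigma_0^2\prod_{n=1}^{N-1}|\beta_n|\le C\prod_{n=0}^{N-1}\frac{m_n^2}{2}.$$
Since $F$ is bounded, we arrive at
$$|y_N^\omega-y|\le CNe^{0.35N}\Big(\prod_{n=0}^{N-1}\frac{m_n^2}2\Big)\oint\frac{|dp|}{|P|^2}+Ce^{-\gamma/\hbar}. \tag{21}$$

On the circular part of the contour, $|P|\ge(0.3R)^N$. This part contributes at most $C_kNe^{0.35N}(\hbar/w)^k(C\delta^2)^{N-k}$. For small $c_0$, this and the last term of Eq. (21) both satisfy the bound (7), because $w$ is bounded and $N\le c_0/\hbar$.

A straight part occurs only for near $x$. Write $P=\prod_{n=0}^{N-1}d_n$, where $d_0=p+u_0$ and $d_n=p+u_n+\beta_n/d_{n-1}$. For $\mathrm{Re}\,p\ge0$ we claim that
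$$\mathrm{Re}\,d_n\ge\mathrm{Re}\,p+0.9\,\mathrm{Re}\,u_n. \tag{22}$$
This follows by induction, since Eq. (11) and $|\beta_n|\le m_nm_{n-1}$ give
$$\mathrm{Re}\,\frac{\beta_n}{d_{n-1}}\ge-\frac{|\beta_n|-\mathrm{Re}\,\beta_n}{2\,\mathrm{Re}\,d_{n-1}}\ge-\frac{0.07}{0.9\cdot0.94^2}\,\mathrm{Re}\,u_n\ge-0.1\,\mathrm{Re}\,u_n.$$
On the line $\mathrm{Re}\,p=p_*$, Eqs. (11), (12), and (22) yield
$$|d_n|\ge\gamma w_n,\qquad|d_n|\ge0.84\,m_n\Big[1+\Big(\frac N{n+1}\Big)^{1/3}\Big].$$
For $n<k$ we use the first bound, together with $\int|dp|/|d_0|^2\le C/w$. This gives
$$\int|dp|\prod_{n<k}\frac{m_n^2}{|d_n|^2}\le C_k\,w\Big(\frac{\hbar}{w^3}\Big)^k.$$
For $n\ge k$ we use the second bound and compare the product with the integral $\int_0^1\ln(1+s^{-1/3})\,ds=\ln(4/\sqrt e)$. Up to a power of $N$ depending on $k$, the straight part then contributes at most
$$C_k\,w\Big(\frac{\hbar}{w^3}\Big)^k\rho^N,\qquad \rho=\frac{e^{0.35}}{2\cdot0.84^2}\cdot\frac e{16}<0.18.$$
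The power of $N$ is absorbed because $\rho<1/5$. This completes the proof of Eq. (7).

The wave function follows by one integration along $\Gamma$. From here on, $\omega=e^{2\pi i/3}$. For real $x\in\Gamma$, define
$$\psi_N(x)=\begin{cases}2\,\mathrm{Re}\Big[A\exp\Big(\dfrac1\hbar\displaystyle\int_{x_c}^xy_N^\omega\Big)\Big]&(x\le x_c),\\[2mm]\mathrm{Re}\,\exp\Big(\dfrac1\hbar\displaystyle\int_{x_c}^xy_N^1\Big)&(x\ge x_c),\end{cases}\qquad A=\frac{y_N^1-\overline{y_N^\omega}}{y_N^\omega-\overline{y_N^\omega}}\bigg|_{x_c}. \tag{23}$$
This choice of $A$ makes $\psi_N$ and $\psi_N'$ continuous at $x_c$. The exact solution $\psi=\psi_1/\psi_1(x_c)$ is given by the same formula with the exact logarithmic derivatives.

At $x_c$, the solution of Eq. (10) is positive, with $u_0\asymp\hbar^{1/3}$. Since $\hbar\phi'(0)/\phi(0)=J_{00}+j_1\Theta(J)_{10}/\Theta(J)_{00}$, both $y_N^1$ and $\omega y_N^\omega$ equal $-u_0[1+O(\delta)]$ there. Thus $A=e^{i\pi/3}+O(\delta)$, and its denominator has modulus $\asymp\hbar^{1/3}$. The same holds for the exact denominator, by Eq. (7) with $N$ large. Hence $A$ differs from its exact value by $O(5^{-N})$.

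By Eq. (7) with $k=2$, the exponents in Eq. (23) have error at most $C5^{-N}\hbar\int_\Gamma w^{-5}|dx|\le C5^{-N}$. Consequently,
$$|\psi_N-\psi|\le C\,5^{-N}\times\begin{cases}\hbar^{1/6}w^{-1/2}&(x\le x_c),\\ \psi(x)&(x\ge x_c).\end{cases} \tag{24}$$
By Eq. (6), $\hbar^{1/6}w^{-1/2}$ is the size of the envelope of the oscillations. The choice $N=\lfloor c_0/\hbar\rfloor$ makes the error, relative to this envelope, $O(e^{-\gamma/\hbar})$.

A quantization condition follows as well. Let $E$ be an eigenvalue in an analytic well with exactly two turning points $x_L<x_R$, both simple. All estimates are uniform for $E$ in a compact range with this property. Apply the construction from $x_R$, and its mirror image from $x_L$. The two roots close to $i\sqrt{-Q}$ coincide in the interior, because Eq. (10) and the selection rule are covariant under rotations of $t$. They define one root $Y$ along a path $\Gamma$ from $x_L$ to $x_R$.

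Let $A_L$ and $A_R$ be the constants of Eq. (23) at the two ends. At a fixed real interior point $x$ of $\Gamma$, put $Z_j=A_j\exp(\hbar^{-1}\int_{x_j}^xY)$ for $j=L,R$. The solution decaying beyond $x_j$ has $\psi=2\,\mathrm{Re}\,Z_j$ and $\hbar\psi'=2\,\mathrm{Re}(YZ_j)$, with errors $O(5^{-N}|Z_j|)$. The vanishing of the Wronskian gives $\sin\arg(Z_R/Z_L)=O(5^{-N})$. Hence, for an integer $n$,
$$\frac1\hbar\,\mathrm{Im}\int_\Gamma Y\,dx=n\pi+\arg\frac{A_R}{A_L}+O(5^{-N}). \tag{25}$$

As an illustration, take $Q=x$. Here $\hbar$ can be scaled away, so Eq. (24) holds for every $N\ge2$ on the whole real line, and $\psi_N$ converges to the normalized Airy function. At the turning point, with $\hbar=1$, expansion of the determinant (4) gives
$$\Delta_2=-(2y^3+1),\qquad\Delta_3=-(8y^3+3),\qquad\Delta_4=4y^2(18y^3+7).$$
The successive values of $-y^3$ are $1/2$, $3/8$, and $7/18$, while the exact value is $-[\mathrm{Ai}'(0)/\mathrm{Ai}(0)]^3\approx0.38744$. The error in $y$ is $8.9\%$ for the cubic of Ref. [10], $1.1\%$ for the quartic, and $0.12\%$ for the quintic.

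To summarize, raising the degree according to Eq. (4) removes the finite error of the divergence-free WKB method while keeping the method local and algebraic. Each additional degree lowers the error bound by a factor of five, including at the turning point, and adds one order in $\hbar$ away from it. For a general potential the proof covers $N\le c_0/\hbar$, so it gives exponential accuracy rather than convergence at fixed $\hbar$. We have not evaluated the constants $c_0$ and $C_k$. Coalescing turning points and the nonlinear Schrödinger equation are not covered.
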